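# Short proofs of the asymptotic cone criteria for subgroup embeddings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ be a subgroup of a finitely generated group $G$. Jarnevic proved that $H$ is strongly quasi-convex if and only if its limit is strongly convex in every asymptotic cone of $G$. He also characterized connectedness of these limits by a generalized distortion function. We give short, self-contained proofs of both theorems. The main step is to shorten the edges of the Cayley graph that lie away from $H$. Geodesics of the new metric are automatically quasi-geodesics of the old one, so no quasi-geodesic has to be built by hand.

## 1. Statements and previous work

Let $G$ be a group with a finite generating set $X$, Cayley graph $\Gamma$ and word metric $d$. Write $|g|=d(e,g)$, and let $H\le G$ be any subgroup.

All ultrafilters are non-principal ultrafilters on $\mathbb N=\{1,2,\dots\}$. The *asymptotic cone* $G_\omega$ consists of the sequences $(x_n)$ in $\Gamma$ with $d(e,x_n)=O(n)$, with distance
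$$d([x_n],[y_n])=\lim\nolimits_\omega d(x_n,y_n)/n.$$
Sequences at distance zero are identified. Every point has a representative in $G$. Let $H_\omega\subseteq G_\omega$ be the set of points that have a representative in $H$. In [J] these spaces are written $Cone^\omega(G)$ and $Cone^\omega_G(H)$.

Changing $X$ changes the pair $(G_\omega,H_\omega)$ by a bi-Lipschitz homeomorphism. We therefore agree that, if $H$ is finitely generated, then $X$ contains a generating set of $H$.

A *$(\lambda,C)$-quasi-geodesic* is a map $q\colon[a,b]\to\Gamma$, not necessarily continuous, with
$$|s-t|/\lambda-C\le d(q(s),q(t))\le\lambda|s-t|+C.$$
The subgroup $H$ is *strongly quasi-convex*, or *Morse* [G, T], if for all $\lambda\ge1$ and $C\ge0$ there is an $M$ such that every $(\lambda,C)$-quasi-geodesic with endpoints in $H$ stays within distance $M$ of $H$. A subset of a metric space is *strongly convex* if it contains every simple (injective) path whose endpoints it contains.

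**Theorem A** ([J, Theorems 1.10 and 5.12], with condition 2 added). *The following are equivalent.*

1. *$H$ is strongly quasi-convex in $G$.*
2. *For every $\omega$ there is a locally constant map $P\colon G_\omega\setminus H_\omega\to H_\omega$ with $d(x,P(x))=d(x,H_\omega)$.*
3. *For every $\omega$, $H_\omega$ is strongly convex in $G_\omega$.*

For the second theorem put $B_m=\{h\in H:|h|\le m\}$. Let $|h|_m$ be the least number of elements of $B_m$ with product $h$, or $\infty$ if there is no such product. The *generalized distortion function* is
$$\mu(m,n)=\max_{h\in B_n}|h|_m\qquad(m,n\in\mathbb N).$$
By our convention on $X$, it is finite when $H$ is finitely generated.

**Theorem B** ([J, Theorems 1.6 and 4.13]). *The following are equivalent.*

1. *$H$ is finitely generated, and $\mu(m,n)\le g(n/m)$ for some function $g\colon\mathbb R^{\ge0}\to\mathbb N$ and all $m,n$.*
2. *$H$ is finitely generated, and $\mu(n,4n)$ is bounded.*
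3. *$H_\omega$ is path connected for every $\omega$.*
4. *$H_\omega$ is connected for every $\omega$.*

### Previous proofs

The only proofs of these theorems that I know are Jarnevic's. Numbers cited from [J] refer to the arXiv version.

The hard implication is A(1)⇒A(3). In [J] it rests on three lemmas of Druţu, Mozes and Sapir [DMS, Lemmas 2.3, 2.5, 2.6]. An arc in the cone is replaced by a concatenation of limit geodesics, then by a bi-Lipschitz concatenation, and finally is lifted to uniformly bi-Lipschitz paths in $\Gamma$. The analogous cone criterion for Morse quasi-geodesics is in [DMS, Proposition 3.24], and a precursor for mapping class groups is due to Behrstock [B].

One could also start from a known characterization of Morse subsets: sublinear contraction (Arzhantseva, Cashen, Gruber and Hume [ACGH, Theorem 1.4]), recurrence [CM, Theorem 2.2], or lower relative divergence [T]. That moves the construction of quasi-geodesics into the cited theorem. We use none of these results.

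### What is new

The contribution is in the proofs.

* **A(1)⇒A(3).** One change of edge lengths (Lemma 1) replaces the three approximation lemmas. No path in the cone is approximated or lifted. Qualitatively, Lemma 1 is the implication "Morse implies sublinearly contracting" of [ACGH, Proposition 4.2], and the three-sided path it uses also comes from there. In [ACGH] that path is turned into a quasi-geodesic by inserting shortcuts; here we only measure its length. I am not aware of an earlier proof by changing edge lengths. The map $P$ is modelled on the projection to a piece of a tree-graded space [DS].
* **A(3)⇒A(1).** As in [J] and [DMS], we rescale quasi-geodesics by their greatest distance from $H$. We take the limit before cutting them. This removes the truncation estimates and the two auxiliary lemmas of [J] (5.4 and 5.5).
* **Theorem B.** We keep the chain and subdivision ideas of [J], so the gain is smaller. We subdivide in $H$ rather than in the cone, which removes the need for completeness and homogeneity of cones and for extending a map from a dense set. Allowing $\mu=\infty$ removes the separate proof of finite generation.

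We also never change the scaling sequence, so no theorem comparing scaling sequences is needed.

### Two elementary facts about cones

First, $G_\omega$ is geodesic, because a rescaled limit of geodesics is a geodesic.

Second, let $x=[x_n]$ and let $x_n'$ be a point of $H$ nearest to $x_n$. Since $d(x_n,x_n')\le d(x_n,e)$, the sequence $(x_n')$ defines a point of $H_\omega$. No sequence in $H$ is closer to $(x_n)$, so
$$d(x,H_\omega)=d(x,[x_n'])=\lim\nolimits_\omega d(x_n,H)/n.\tag{1}$$
In particular, the distance to $H_\omega$ is attained, and $H_\omega$ is closed.

## 2. Shortening edges

**Lemma 1.** *Let $K\in\mathbb N$. Suppose that every $(K,0)$-quasi-geodesic with endpoints in $H$ lies in the closed $M$-neighbourhood $N$ of $H$. Let $u,v\in G$ satisfy $d(u,v)\le r:=d(u,H)$, and let $u',v'$ be points of $H$ nearest to $u,v$. Then*
$$d(u',v')\le 3M+4r/K.$$

*Proof.* Give length $1/K$ to each edge of $\Gamma$ that is not contained in $N$, and leave the other edges unchanged. The resulting path metric $d_K$ satisfies $d/K\le d_K\le d$.

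The new lengths of edge paths are multiples of $1/K$, so there is a shortest edge path $q$ from $u'$ to $v'$. It is a $d_K$-geodesic. Parametrized by its *original* arc length, it satisfies
$$|s-t|/K\le d_K(q(s),q(t))\le d(q(s),q(t))\le|s-t|.$$
Thus $q$ is a $(K,0)$-quasi-geodesic for $d$. It therefore lies in $N$ and uses no shortened edge. Hence
$$d(u',v')= d_K(u',v').$$

Now take $d$-geodesics from $u$ to $u'$, from $u$ to $v$, and from $v$ to $v'$. Their lengths are at most $r$, $r$ and $2r$. Each starts at a point $w$ and has length $\ell\le d(w,H)$, so it can meet $N$ only in its last $M$ units. Its new length is therefore at most $M+\ell/K$. Together the three geodesics join $u'$ to $v'$, so $d_K(u',v')\le3M+4r/K$. ∎

## 3. Proof of Theorem A

**1 ⇒ 2.** Let $x=[x_n]\notin H_\omega$, and let $y=[y_n]$ satisfy $d(x,y)<d(x,H_\omega)$, where $x_n,y_n\in G$. Choose nearest points $x_n',y_n'\in H$. By (1), we have $d(x_n,y_n)\le d(x_n,H)$ for $\omega$-almost all $n$.

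Fix $K$, apply Lemma 1, divide by $n$ and take the limit. Since $M$ does not depend on $n$, this gives
$$d([x_n'],[y_n'])\le 4\,d(x,H_\omega)/K.$$
As $K$ is arbitrary, $[x_n']=[y_n']$. The case $y=x$ shows that $P(x):=[x_n']$ is well defined. The general case shows that $P$ is constant near $x$. By (1), $d(x,P(x))=d(x,H_\omega)$.

**2 ⇒ 3.** Let $\gamma$ be a path with endpoints in $H_\omega$ that leaves $H_\omega$. Since $H_\omega$ is closed, there are $a<b$ such that $\gamma(a),\gamma(b)\in H_\omega$ and $\gamma(t)\notin H_\omega$ for $a<t<b$. The locally constant map $P\circ\gamma$ takes a single value $z$ on $(a,b)$, so
$$d(\gamma(t),z)=d(\gamma(t),H_\omega)\qquad(a<t<b).$$
Letting $t$ tend to $a$ and to $b$ gives $\gamma(a)=z=\gamma(b)$. So $\gamma$ is not simple.

**3 ⇒ 1.** Suppose $H$ is not strongly quasi-convex. Then, for some $\lambda$ and $C$, the $(\lambda,C)$-quasi-geodesics with endpoints in $H$ have arbitrarily large *heights* $\sup_t d(q(t),H)$. Each height is finite. So for infinitely many $n$ there is such a quasi-geodesic $q_n\colon[a_n,b_n]\to\Gamma$ with height in $(n,n+1]$.

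Choose $\omega$ containing this set of indices, and ignore all other indices. After shifting the parameter and translating by an element of $H$, we may assume that $a_n\le0\le b_n$ and
$$n<d(q_n(0),H)=d(q_n(0),e)\le n+1.$$

Put $I=[\lim_\omega a_n/n,\ \lim_\omega b_n/n]\cap\mathbb R$, where the limits may be infinite. For $t\in I$ let $t_n$ be the point of $[a_n,b_n]$ nearest to $nt$, and set $q(t)=[q_n(t_n)]$. Since $|t_n|\le n|t|$ and $\lim_\omega t_n/n=t$, this defines a map $q\colon I\to G_\omega$ with
$$|s-t|/\lambda\le d(q(s),q(t))\le\lambda|s-t|.$$
By (1), the continuous function $\varphi(t)=d(q(t),H_\omega)$ satisfies $\varphi\le1$ and $\varphi(0)=1$. It vanishes at each finite endpoint of $I$, because $q$ sends that endpoint to $[q_n(a_n)]$ or $[q_n(b_n)]$.

Let $J$ be the component of $\{\varphi>0\}$ that contains $0$. There are $s<t$ in $J$ with
$$\varphi(s)+\varphi(t)<(t-s)/\lambda\le d(q(s),q(t)).\tag{2}$$
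Indeed, if $J$ is unbounded, take $t-s>2\lambda$. If $J$ is bounded, then $\varphi$ vanishes at its two distinct endpoints, and we take $s$ and $t$ close to them.

Let $\alpha$ and $\beta$ be geodesics joining $q(s)$ and $q(t)$ to nearest points of $H_\omega$. By (2), they are disjoint. Let $s'$ be the last time in $[s,t]$ at which $q$ meets $\alpha$, and let $t'$ be the first time in $[s',t]$ at which $q$ meets $\beta$. Follow $\alpha$ from its endpoint in $H_\omega$ to $q(s')$, then $q$ to $q(t')$, and then $\beta$ to its endpoint in $H_\omega$. This path is simple and contains $q(s')\notin H_\omega$. So $H_\omega$ is not strongly convex. ∎

## 4. Proof of Theorem B

A *chain* is a finite sequence of points, and its *steps* are its consecutive pairs. Since $e\in B_m$ and $d$ is left invariant, the inequality $\mu(m,n)\le K$ says the following: any two points of $H$ at distance at most $n$ are joined by a chain in $H$ with exactly $K$ steps, each of length at most $m$.

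The implications 1 ⇒ 2 and 3 ⇒ 4 are immediate.

**2 ⇒ 3.** Fix an integer $K\ge2$ with $\mu(m,4m)\le K$ for all $m$. Let $[h_n]\in H_\omega$, where $h_n\in H$ and $|h_n|\le Cn$ for some $C\ge1$. It suffices to join $[e]$ to $[h_n]$ by a path in $H_\omega$.

Fix $n$, and choose the integer $j=j(n)$ with $Cn\le4^j<4Cn$. Start with the chain $(e,h_n)$, and subdivide every step into $K$ steps, $j$ times over. For $0\le i\le j$ this gives a chain in $H$ with $K^i$ steps, each of length at most $4^{j-i}$. Number its points from $0$, and for $t\in[0,1]$ let $c_i(t)$ be point number $\lfloor K^it\rfloor$. Put $f_n=c_j$.

The points $c_i(t)$ and $c_{i+1}(t)$ are at most $K-1$ steps apart in chain $i+1$. Summing a geometric series gives
$$d(c_i(t),f_n(t))\le\tfrac13(K-1)\,4^{j-i}.$$
If $|s-t|\le K^{-i}$, then $c_i(s)$ and $c_i(t)$ are at most one step apart in chain $i$. Therefore
$$d(f_n(s),f_n(t))\le K\,4^{j-i}\le4CK\,4^{-i}\,n\qquad\text{if }|s-t|\le K^{-i}\text{ and }0\le i\le j(n).\tag{3}$$

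By (3) with $i=0$, the formula $f(t)=[f_n(t)]$ defines a map $[0,1]\to H_\omega$, with $f(0)=[e]$ and $f(1)=[h_n]$. Since $j(n)\to\infty$, (3) also shows, for every $i$, that $|s-t|\le K^{-i}$ implies $d(f(s),f(t))\le4CK\,4^{-i}$. So $f$ is continuous.

**4 ⇒ 1.** We claim that $\limsup_n\mu(n,4n)<\infty$. If not, choose $n_1<n_2<\cdots$ with $\mu(n_i,4n_i)\ge i$, where the value $\infty$ is allowed, and choose $\omega$ containing $\{n_1,n_2,\dots\}$. For each $n$ pick $h_n\in B_{4n}$ with $|h_n|_n=\mu(n,4n)$.

The set of points of $H_\omega$ that can be reached from $[e]$ by a chain in $H_\omega$ with steps shorter than $1$ is open and closed. By connectedness, some such chain, say with $k$ steps, ends at $[h_n]$. Represent its points by sequences in $H$, using $(e)$ for the first and $(h_n)$ for the last. For $\omega$-almost all $n$, the $n$-th terms form a chain from $e$ to $h_n$ with $k$ steps of length at most $n$. Thus $\mu(n,4n)\le k$ for $\omega$-almost all $n$. This contradicts the choice of $\omega$ and proves the claim.

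So there are $r,K\in\mathbb N$ with $B_{4m}\subseteq(B_m)^K$ for all $m\ge r$. By induction,
$$B_{4^jm}\subseteq(B_m)^{K^j}\qquad(m\ge r,\ j\ge0).\tag{4}$$
In particular, the finite set $B_r$ generates $H$. Hence $\mu$ is finite everywhere, and after enlarging $K$ we may take $r=1$. Now (4) gives $\mu(m,n)\le K^j$, where $j\ge0$ is the least integer with $4^j\ge n/m$. This bound depends only on $n/m$. ∎

## 5. Cut points

The map $P$ also gives Jarnevic's application to cut points directly.

**Corollary** ([J, Theorem 1.11]). *If $H$ is strongly quasi-convex, infinite and of infinite index, then every $G_\omega$ has a cut point.*

*Proof.* Since $H$ has infinite index, $d(\cdot,H)$ is unbounded on $G$, and so takes every value $n\in\mathbb N$. Translating by $H$, we find $x_n\in G$ with $|x_n|=d(x_n,H)=n$. Then $x=[x_n]\notin H_\omega$. Since $H$ is infinite, there are arbitrarily long geodesics from $e$ to points of $H$, and they stay uniformly close to $H$. So $H_\omega$ contains a point at distance $1$ from $[e]$.

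Let $z=P(x)$ and $U=P^{-1}(z)$. The set $U$ is open and non-empty, and it misses the non-empty set $H_\omega\setminus\{z\}$. Let $y$ lie in the closure of $U$. If $y\notin H_\omega$, then $y\in U$ because $P$ is locally constant. If $y\in H_\omega$, then $d(y,z)=d(y,H_\omega)=0$ by continuity. Thus $U$ is a proper, non-empty, open and closed subset of $G_\omega\setminus\{z\}$. ∎

## References

[ACGH] G. N. Arzhantseva, C. H. Cashen, D. Gruber, D. Hume, *Characterizations of Morse quasi-geodesics via superlinear divergence and sublinear contraction*, Doc. Math. 22 (2017), 1193–1224. arXiv:1601.01897.

[B] J. Behrstock, *Asymptotic geometry of the mapping class group and Teichmüller space*, Geom. Topol. 10 (2006), 1523–1578.

[CM] C. H. Cashen, J. M. Mackay, *A metrizable topology on the contracting boundary of a group*, arXiv:1703.01482.

[DMS] C. Druţu, S. Mozes, M. Sapir, *Divergence in lattices in semisimple Lie groups and graphs of groups*, Trans. Amer. Math. Soc. 362 (2010), 2451–2505; corrigendum, ibid. 370 (2018). arXiv:0801.4141.

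[DS] C. Druţu, M. Sapir, *Tree-graded spaces and asymptotic cones of groups*, Topology 44 (2005), 959–1058.

[G] A. Genevois, *Hyperbolicities in CAT(0) cube complexes*, Enseign. Math. 65 (2019).

[J] A. Jarnevic, *The geometry of subgroup embeddings and asymptotic cones*, Algebr. Geom. Topol. 25 (2025), 699–719. arXiv:2201.08312.

[T] H. C. Tran, *On strongly quasiconvex subgroups*, Geom. Topol. 23 (2019), 1173–1235. arXiv:1707.05581.
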